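# Keeping Time Through the Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models in which light advances by leaps between virtual fermion pairs predict a random spread $\sigma\sqrt L$ of the travel time over a distance $L$, with $\sigma$ as low as $1.9\ \mathrm{as\,m^{-1/2}}$. They are considered viable because the published timing limit is $0.2\ \mathrm{fs\,m^{-1/2}}$ and because the phase of the wave is supposed to remain stable. We show that in a linear and stationary quantum theory a random delay cannot be separated from a loss of coherence. For every colour-independent delay law with independent increments and finite variance, we determine exactly which extinction spectra $\kappa(\omega)$ can accompany it. For Gaussian delays the condition is $\kappa(\omega)\ge\sigma^2(\omega-\omega_0)^2$ for some $\omega_0$, so the phase can be protected at one frequency only. We also bound delays with arbitrary colour dependence when the vacuum has a finite response time.

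For a vacuum with short-range correlations, published observations of one blazar then give $\sigma<7\cdot10^{-27}\ \mathrm{s\,m^{-1/2}}$ with visible light, $2\cdot10^{-30}\ \mathrm{s\,m^{-1/2}}$ with X-rays and $7\cdot10^{-37}\ \mathrm{s\,m^{-1/2}}$ with GeV photons. These limits assume no relation between phase and delay. They improve the published timing limit by 10 to 20 orders of magnitude and exclude the predicted dispersion.

## 1 Introduction

In the model of Hugon and Kulikovskiy [1], the vacuum is a thermal gas of virtual fermion pairs, and a photon is passed from one pair to the next. Each pair holds it for a random time. The travel time therefore acquires a variance $\sigma^2L$, with $\sigma\approx1.9\ \mathrm{as\,m^{-1/2}}$. The earlier model of Urban et al. [2] gives $50\ \mathrm{as\,m^{-1/2}}$, and further variants are compared in [3].

The strongest limits quoted in these works are $0.2$–$0.3\ \mathrm{fs\,m^{-1/2}}$, from the widths of pulsar and gamma-ray bursts. The same timing argument can be applied to the 0.4 ns pulse seen from the Crab pulsar [4], at about 2 kpc. It gives about $5\cdot10^{-20}\ \mathrm{s\,m^{-1/2}}$, provided that the delay law extends to radio frequencies. This method is limited by the duration of natural pulses.

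Much smaller values are accessible if a delay $X$ is assumed to shift the phase by $\omega X$. This is the basis of the limits on space-time foam from images [5,6] and spectra [7]. Schiller [8] objected to [2] on similar grounds, using stable optical cavities. Urban et al. replied that their prediction concerns the group velocity and that the phase fluctuates far less [9]. This reply is adopted in [1,3]. For foam as well, it has been argued that a wave averages out the phase noise of cells smaller than its wavelength [10].

The open point is thus how stable the phase can be when the arrival time is random. It is known that the action of a quantum channel on a particle constrains, but does not fix, its interference with a reference path [11], and the possibilities have been described for finite-dimensional channels [12]. Here we solve the problem explicitly for random delays on a continuous band of frequencies.

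We first describe the photon wave function after it has crossed an arbitrary stationary vacuum (Section 2) and express the stochastic models in these terms (Section 3). The exact relation between dispersion and extinction is obtained in Section 4, and a bound for colour-dependent delays in Section 5. The last part turns these relations into observational limits.

## 2 Wave Function and Photon Arrival Time

Consider a photon entering a layer of vacuum of thickness $L$ as a plane wave at normal incidence. Its spectral amplitude $f(\omega)$ is normalised and supported in some frequency band. We write
$$f^\vee(t)=(2\pi)^{-1/2}\int f(\omega)e^{-i\omega t}d\omega .$$

The amplitude to leave the layer at time $L/c+t$ is a vector $\chi(t)$ in a Hilbert space $\mathcal K$. This space contains all the remaining degrees of freedom, including the final state of the vacuum and the recoil it has taken. A mixed initial state, such as the thermal gas of [1], is purified in the usual way. The unit vector $e\in\mathcal K$ describes an unchanged vacuum, with unchanged photon direction and polarisation. We assume the following:

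- **Linearity.** The amplitude $\chi$ is linear in $f$, and $\int\|\chi\|^2dt\le1$. As in [1,2], propagation does not depend on the light intensity.
- **Stationarity.** Delaying the input by $a$ changes $\chi(t)$ into $e^{iHa}\chi(t-a)$, where $H$ generates time translations on $\mathcal K$ and $He=0$.
- **Independent layers.** Successive layers act independently and with the same statistics.

Absorption, deflection, energy exchange and entanglement with the pairs are all allowed.

The vector $e^{-iHt}\chi(t)$ has the same norm as $\chi(t)$. By stationarity, it is simply translated when the input is delayed. A bounded linear map that commutes with translations is a Fourier multiplier. Hence there are vectors $u(\omega)\in\mathcal K$ such that the arrival time density is
$$P(t)=\|(fu)^\vee(t)\|^2,\qquad \|u(\omega)\|\le1. \tag{1}$$
We take $u$, and the other response functions below, to be continuous in $\omega$.

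Let us separate the component along $e$:
$$u(\omega)=g(\omega)\,e+w(\omega),\qquad \langle e,w(\omega)\rangle=0. \tag{2}$$
The number $g$ is the transmission amplitude of the mean field, which determines the fringes formed with a reference beam. The mean amplitudes of independent layers multiply, so
$$|g(\omega)|^2=e^{-\kappa(\omega)L},\qquad \|w(\omega)\|^2\le1-e^{-\kappa(\omega)L}. \tag{3}$$
This defines the extinction coefficient $\kappa\ge0$. It includes absorption, scattering and pure phase noise. A transparent vacuum with a perfectly stable phase has $\kappa=0$.

The two terms of Equation (2) are orthogonal, and therefore
$$P(t)=|(fg)^\vee(t)|^2+P_w(t),\qquad P_w\ge0,\qquad \int P_w\,dt\le L\int|f|^2\kappa\,d\omega. \tag{4}$$
The first term is the output of a deterministic filter. All the stochastic effects are contained in $P_w$.

## 3 The Stochastic Delay Description

In the models [1–3], the vacuum adds to the arrival time a random delay whose law $\mu_L$ does not depend on the pulse. We also allow an arbitrary deterministic filter $A(\omega)$, with $|A|\le1$, which describes ordinary dispersion and absorption. The prediction is that, for every $f$ in the band,
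$$P(t)=\int|(fA)^\vee(t-x)|^2\,\mu_L(dx). \tag{5}$$
This is a statement about intensities only. It says nothing about the phase.

The delays of successive layers are independent. We subtract their mean and assume a finite variance $\sigma^2L$. By Kolmogorov's representation of infinitely divisible laws [13], the characteristic function is then
$$\int e^{i\Delta x}\mu_L(dx)=e^{-L\psi(\Delta)},\qquad \psi(\Delta)=\int\frac{1-e^{i\Delta x}+i\Delta x}{x^2}\,K(dx). \tag{6}$$
Here $K$ is a positive measure of total mass $\sigma^2$. It gives the variance per unit length due to steps of duration $x$, and an atom at $x=0$ is a Gaussian component.

We will use the quantities
$$\Psi(\Delta)=\operatorname{Re}\psi(\Delta)=\int\frac{1-\cos\Delta x}{x^2}K(dx),\qquad \sigma_W^2=K\big([-1/W,\,1/W]\big).$$
Thus $\sigma_W$ is the dispersion due to steps shorter than $1/W$. From $1-\cos y\ge\frac12y^2(1-y^2/12)$ it follows that
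$$2\Psi(\Delta)\ge\Delta^2\sigma_W^2\left(1-\frac{\Delta^2}{12W^2}\right). \tag{7}$$

In the variance calculation of [1], a pair with fermion energy $\varepsilon$ contributes a delay uniformly distributed over $|x|\le h/(4\varepsilon)$. We take the number of steps to be Poissonian, which leaves the variance unchanged because the steps are centred. With physical fermion masses the steps are at most about $2\cdot10^{-21}$ s, and in [2] they are at most about $10^{-23}$ s. In both cases $\sigma_W=\sigma$ for $\hbar W$ up to 100 keV.

For massless fermions at the vacuum temperature $T_\nu$, the dispersion formula of [1] can be evaluated in closed form:
$$\sigma^2=\frac{h}{12c}\,\frac{\int_0^\infty (e^{\varepsilon/kT_\nu}+1)^{-1}d\varepsilon}{\int_0^\infty \varepsilon\,(e^{\varepsilon/kT_\nu}+1)^{-1}d\varepsilon}=\frac{h\ln2}{\pi^2c\,kT_\nu}. \tag{8}$$
This gives $2.0\ \mathrm{as\,m^{-1/2}}$ at $kT_\nu=246$ GeV. Steps longer than $1/W$ require $\varepsilon<\pi\hbar W/2$, so they carry at most a fraction $\pi\hbar W/(4kT_\nu\ln2)$ of the variance. This is below 5% for $\hbar W\le10$ GeV.

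To connect the delay law with the wave function, multiply Equations (1) and (5) by $e^{i\Delta t}$ and integrate over $t$:
$$\int\overline{f(\omega)}f(\omega+\Delta)\Big[\langle u(\omega),u(\omega+\Delta)\rangle-\overline{A(\omega)}A(\omega+\Delta)e^{-L\psi(\Delta)}\Big]d\omega=0 .$$
This holds for every $f$. By the polarisation identity it also holds with two independent functions in place of $\bar f$ and $f$, so the bracket vanishes. Equation (5) is therefore equivalent to
$$\langle u(\omega'),u(\omega)\rangle=\overline{A(\omega')}A(\omega)\,e^{-L\psi(\omega-\omega')}. \tag{9}$$

## 4 The Vacuum Extinction and Propagation Time Dispersion

Equation (9) requires the vectors $u(\omega)$ at different frequencies to point in different directions. A stable phase requires all of them to be close to $e$. We now make this conflict quantitative.

Choose frequencies $\omega_1,\dots,\omega_n$ in the band and weights $\lambda_j\ge0$ with $\sum_j\lambda_j=1$, and write $\kappa_j=\kappa(\omega_j)$. Choose phase factors $c_j$ such that $c_jg(\omega_j)=|g(\omega_j)|$, and put $y=\sum_j\lambda_jc_ju(\omega_j)$. The inequality $|\langle e,y\rangle|^2\le\|y\|^2$, with Equations (3) and (9), gives
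$$\Big(\sum_j\lambda_je^{-\kappa_jL/2}\Big)^2\le\sum_{i,j}\lambda_i\lambda_j\,e^{-L\Psi(\omega_i-\omega_j)}. \tag{10}$$
Both sides equal one at $L=0$. Comparing their derivatives there, we obtain
$$\boxed{\ \sum_j\lambda_j\,\kappa(\omega_j)\ \ge\ \sum_{i,j}\lambda_i\lambda_j\,\Psi(\omega_i-\omega_j).\ } \tag{11}$$

Note that the argument does not rely on layers of microscopic thickness. With two equal weights, Equation (10) implies $e^{-L\Psi}\ge2e^{-\kappa L}-1$, where $\kappa$ is the larger coefficient. This gives $\Psi\le2\kappa\,[1+O(\kappa L)]$ from any optically thin layer, however long.

We next show that no further condition exists. Suppose that a continuous function $\kappa$ satisfies (11) for all choices of frequencies and weights. In the Hilbert space $L^2(K)$, define $v(\omega)$ as the function $x\mapsto(e^{i\omega x}-1)/x$, equal to $i\omega$ at $x=0$. Direct substitution in Equation (6) gives
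$$\langle v(\omega'),v(\omega)\rangle=\psi(\omega)+\overline{\psi(\omega')}-\psi(\omega-\omega'),\qquad \|v(\omega)-v(\omega')\|^2=2\Psi(\omega-\omega'). \tag{12}$$
We claim that there is a vector $v_0$ such that, throughout the band,
$$\|v(\omega)-v_0\|^2\le\kappa(\omega). \tag{13}$$

The argument is the one used for Kirszbraun's extension theorem [14]. Take finitely many points $v_j=v(\omega_j)$, and let $y_*$ minimise
$$G(y)=\max_j\big(\|v_j-y\|^2-\kappa_j\big)$$
over their convex hull. Call $j$ active if it attains the maximum at $y_*$. The point $y_*$ lies in the convex hull of the active $v_j$. Otherwise, a small move towards the nearest point of that hull would reduce every active distance, and hence $G$.

Thus $y_*=\sum_j\lambda_jv_j$, with weights carried by active indices. Using $\sum_j\lambda_j\|v_j-y_*\|^2=\frac12\sum_{i,j}\lambda_i\lambda_j\|v_i-v_j\|^2$, we find
$$G(y_*)=\sum_{i,j}\lambda_i\lambda_j\Psi(\omega_i-\omega_j)-\sum_j\lambda_j\kappa_j\le0 .$$
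Any finite number of the balls defined by (13) therefore intersect. Closed balls in a Hilbert space are weakly compact, so all of them have a common point $v_0$.

We now use the standard Fock space realisation of infinitely divisible kernels [15]. Let $\mathcal K$ be the symmetric Fock space over $L^2(K)$, let $e$ be its zero-particle vector, and set $H=0$. Define
$$u(\omega)=e^{-\kappa(\omega)L/2}\bigoplus_{n\ge0}\frac{L^{n/2}}{\sqrt{n!}}\,\big(v(\omega)-v_0\big)^{\otimes n}. \tag{14}$$
Then $g=e^{-\kappa L/2}$, and
$$\langle u(\omega'),u(\omega)\rangle=\exp\Big\{L\langle v(\omega')-v_0,\,v(\omega)-v_0\rangle-\tfrac L2\big[\kappa(\omega)+\kappa(\omega')\big]\Big\}.$$
Equation (13) ensures $\|u\|\le1$. By Equation (12), this scalar product has the form (9), with
$$A(\omega)=\exp\Big\{L\big[\psi(\omega)-\langle v_0,v(\omega)\rangle+\tfrac12\|v_0\|^2-\tfrac12\kappa(\omega)\big]\Big\}.$$
Both $g$ and the scalar products are exponential in $L$, so independent layers compose correctly.

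This proves the main result. **Under the assumptions of Section 2, the delay law (5)–(6) can be accompanied by the extinction spectrum $\kappa$ if and only if inequality (11) holds for all frequencies and weights.**

Several consequences follow.

- The triangle inequality, applied to Equations (12) and (13), gives a relation between any two colours:
$$\sqrt{2\Psi(\omega_2-\omega_1)}\le\sqrt{\kappa(\omega_1)}+\sqrt{\kappa(\omega_2)}. \tag{15}$$
Equality is reached by taking $v_0$ on the segment between $v(\omega_1)$ and $v(\omega_2)$, with equality in (13).

- For Gaussian delays, $L^2(K)$ is the complex plane and $v(\omega)$ moves along a straight line at speed $\sigma$. Projecting $v_0$ on this line shows that the necessary and sufficient condition is
$$\kappa(\omega)\ge\sigma^2(\omega-\omega_0)^2\quad\text{for some real }\omega_0. \tag{16}$$
Equality corresponds to a random phase $(\omega-\omega_0)X$. The usual phase hypothesis is the case $\omega_0=0$. Any other choice only moves the vertex of the parabola.

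- Taking weights that become uniform over a band of width $W$ bounds the band average $\bar\kappa$:
$$\bar\kappa\ge\int\left[1-\frac{\sin^2(Wx/2)}{(Wx/2)^2}\right]\frac{K(dx)}{x^2}. \tag{17}$$
Long steps are thus constrained too. Those with $|x|\ge4/W$ occur at a rate of at most $4\bar\kappa/3$ per unit length.

In the models [1,2], $\Psi(\Delta)>0$ for every $\Delta\ne0$. By (15), the stable phase proposed in [9] is then possible at one frequency, but not at two. For example, take $\sigma=1.9\ \mathrm{as\,m^{-1/2}}$ and photons of 1.5 eV and 3 eV. At least one of the two colours must lose its coherence within about 210 km of vacuum.

## 5 Colour-Dependent Propagation Time Dispersion

One could try to avoid this conclusion by letting the delays depend on the photon energy. We therefore drop Equation (5) and define the dispersion directly from Equation (1).

Where $u\neq0$, write $u'=\gamma u+u_\perp$, with $u_\perp$ orthogonal to $u$, and set
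$$s(\omega)=\frac{\|u_\perp\|}{\|u\|}=\min_{\zeta\in\mathbb C}\frac{\|u'-\zeta u\|}{\|u\|}. \tag{18}$$
Let $A$ solve $A'=\gamma A$ with $|A|=\|u\|$. These conditions are consistent because $\operatorname{Re}\gamma=\|u\|'/\|u\|$. Then
$$\langle fu,(fu)'\rangle=\overline{fA}\,(fA)',\qquad \|(fu)'\|^2=|(fA)'|^2+|fA|^2s^2 .$$
Multiplication by $t$ corresponds to $-i\,d/d\omega$. The mean arrival time is therefore that of the deterministic filter $A$, and the variance is larger by the average of $s^2$ over the transmitted spectrum.

For an elementary layer of thickness $d$, we define $\sigma^2(\omega)=s^2(\omega)/d$. This is the stochastic variance generated per unit length. It equals the constant $\sigma^2$ when Equation (9) holds.

Some restriction on the duration of the response is needed, since very rare and very long delays can give a large variance with little extinction. We assume that the elementary layer is passive and has a finite response time $T$. Precisely, $\|u\|\le1$ on the whole real axis, and $u^\vee$ is supported in an interval of length $T$.

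A shift of the time origin changes neither $s$ nor $|g|$, so we may centre this interval at zero. Then $u$ is entire of exponential type $T/2$. Bernstein's inequality [16] states that a function of exponential type $a$, bounded by one on the real axis, has a derivative bounded there by $a$. Applying it repeatedly to the components of $u$ gives
$$|g'|\le T/2,\qquad \|w^{(n)}\|\le(T/2)^n .$$

Consider a band of width $W\le1/T$, centred at $\omega_c$, with mean extinction $\bar\kappa$. Put $\eta^2=\bar\kappa d$, and suppose that the layer is optically thin, $\eta^2\le1/40$. By Equation (3), the band averages of $\|w\|^2$ and of $1-|g|^2$ are at most $\eta^2$. Since $|g|\ge|g|^2$ and the mean distance from $\omega_c$ is $W/4$,
$$\|u(\omega_c)\|\ge|g(\omega_c)|\ge1-\eta^2-TW/8\ge0.85. \tag{19}$$

Let $p$ be the Taylor polynomial of $w$ of degree 20 at $\omega_c$. On the band,
$$\|w-p\|\le\frac{(TW/4)^{21}}{21!}<r,\qquad r=4.5\cdot10^{-33}.$$
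The root mean square of $\|p\|$ is therefore at most $\eta+r$. Expand $p$ in Legendre polynomials of $\xi=2(\omega-\omega_c)/W$:
$$p=\sum_{m=0}^{20}a_m\sqrt{2m+1}\,P_m(\xi),\qquad \sum_m\|a_m\|^2\le(\eta+r)^2 .$$

For even $m$ one has $P_m(0)^2\le1/(m+1)$ and $P_m'(0)=0$. For odd $m$ one has $P_m(0)=0$ and $P_m'(0)=mP_{m-1}(0)$, so that $P_m'(0)^2\le m$. Hence
$$\sum_{m\le20}(2m+1)P_m(0)^2\le22,\qquad \sum_{m\le20}(2m+1)P_m'(0)^2\le\sum_{m=1,3,\dots,19}m(2m+1)=2760 .$$
The functions $p$ and $w$ have the same value and derivative at $\omega_c$. The Cauchy–Schwarz inequality then gives
$$\|w(\omega_c)\|\le4.7\,(\eta+r),\qquad \|w'(\omega_c)\|\le\frac{105.1}{W}\,(\eta+r). \tag{20}$$

Finally, choose $\zeta=g'/g$ in Equation (18), so that $u'-\zeta u=w'-\zeta w$. Equations (19) and (20), with $|g'|\le1/(2W)$, yield
$$s(\omega_c)\le\frac{1}{0.85}\left(105.1+\frac{4.7}{2\cdot0.85}\right)\frac{\eta+r}{W}\le\frac{130\,(\eta+r)}{W}.$$
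Whatever the colour dependence of the delays, we have obtained
$$\boxed{\ \sigma(\omega_c)\le\frac{130}{W}\left(\sqrt{\bar\kappa}+\frac{4.5\cdot10^{-33}}{\sqrt d}\right).\ } \tag{21}$$

Even if $d$ is as small as the Planck length, the second term in the bracket is below $1.2\cdot10^{-15}\ \mathrm{m^{-1/2}}$, which is negligible in what follows. Unlike the constant in (15), the constant 130 is not claimed to be optimal.

## 6 Experimental Constraints on the Stochastic Vacuum

The preceding results are exact consequences of the stated assumptions. To obtain numbers we need a limit on $\kappa$. For this we use the standard small-angle theory of propagation in random media [17]. The idea that the mere detection of a distant source limits its loss of coherence is taken from Perlman et al. [6].

If the vacuum is uncorrelated at large transverse separations, so is the field $w$. Its photons are then spread in direction, and extinction removes light from the image of a point source. Let $m(d\mathbf q)$ be the rate per unit length of small deflections with transverse wave vector $\mathbf q$. The covariance per unit length of the field scattered in this way is
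$$B(\mathbf r)=\int e^{i\mathbf q\cdot\mathbf r}\,m(d\mathbf q).$$
The remaining rate $\kappa-B(0)\ge0$ describes photons that are absorbed, shifted out of the band or deflected through large angles. As usual, these are counted as lost from the image.

We assume a finite correlation length $\ell$, in the weak sense that
$$\operatorname{Re}B(\mathbf r)\le\kappa/2\quad\text{for }|\mathbf r|\ge\ell. \tag{22}$$
The pairs have sizes of order $10^{-18}$ m in [1] and $10^{-13}$ m in [2]. When such scatterers are smaller than the wavelength they radiate mostly at large angles, and (22) holds at every separation.

Consider a source at distance $D$, observed at wave number $k$. A deflection at distance $l$ from the source changes the apparent direction by $(l/D)\,\mathbf q/k$. Averaging over the Poisson sequence of deflections gives the Fourier component of the image at baseline $\mathbf b$:
$$F(\mathbf b)=F_0\exp\left\{-\int_0^D\big[\kappa-B(l\mathbf b/D)\big]\,dl\right\}, \tag{23}$$
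where $F_0$ is the flux without extinction.

The real part of the integrand is never negative. For $b\ge2\ell$, it is at least $\kappa/2$ on the half of the path nearest to the observer. If $\tau=\int\kappa\,dl$ is the optical depth of a stretch within that half, then $|F(\mathbf b)|\le F_0e^{-\tau/2}$. A source that stands out from the local background within an angle $\theta$ has Fourier components comparable to its flux at $b\sim1/(k\theta)$. Its detection thus limits $\tau$ whenever $\ell\lesssim1/(2k\theta)$.

We use the blazar PKS 2155−304, at redshift 0.116 and $D\approx1.5\cdot10^{25}$ m. In one 11-day campaign it was detected in the optical $BVR$ bands, at 0.5–9 keV and at GeV energies [18]. In each of these ranges $\nu F_\nu$ exceeds $10^{-14}\ \mathrm{W\,m^{-2}}$, and we attribute only a tenth of this value to $|F(\mathbf b)|$. We keep only the last $L=6\cdot10^{24}$ m of the path. On this stretch the redshift $z$ is below 0.06, and we take the vacuum to be the same as here.

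An optical depth above 100 would require an isotropic luminosity above $10^{58}$ W. Even if it were beamed into $10^{-4}$ of the sky, the source would radiate the rest energy of $10^9$ solar masses in a few minutes. We therefore adopt $\tau\le100$ across the observed continua.

Take two observed frequencies with $\omega_2-\omega_1=W$. At each point of the path their separation is $(1+z)W$, and Equation (7) gives $2\Psi\ge0.9\,W^2\sigma_W^2$. We apply (15) at each point and integrate with Minkowski's inequality:
$$\sigma_W\le\frac{\sqrt{\tau_1}+\sqrt{\tau_2}}{W\sqrt{0.9\,L}}\le\frac{8.7\cdot10^{-12}\ \mathrm{m^{-1/2}}}{W}. \tag{24}$$

For colour-dependent delays we use the band $[1.06\,\omega_1,\omega_2]$, of width $W'$, which is probed at every point of the stretch. Integrating $\tau\le100$ over the observed frequencies gives $\bar\kappa\le106\,W/(W'L)$. This is below $2.1\cdot10^{-23}\ \mathrm{m^{-1}}$ for all three bands considered. Equation (21) then applies at the centre of the band if $T\le1/W'$.

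The resulting limits, rounded upwards, are the following:

| $\hbar\omega_1$–$\hbar\omega_2$ | Adopted $\theta$ | Valid for $\ell$ below (m) | $1/W$ (s) | $\sigma_W$, colour-independent ($\mathrm{s\,m^{-1/2}}$) | $\sigma(\omega_c)$, any colour dependence ($\mathrm{s\,m^{-1/2}}$) |
|---|---|---|---|---|---|
| 1.9–2.8 eV | $10''$ | $6\cdot10^{-4}$ | $7\cdot10^{-16}$ | $<7\cdot10^{-27}$ | $<5\cdot10^{-25}$ |
| 1–6 keV | $1'$ | $5\cdot10^{-8}$ | $1\cdot10^{-19}$ | $<2\cdot10^{-30}$ | $<8\cdot10^{-29}$ |
| 1–10 GeV | $1^\circ$ | $5\cdot10^{-16}$ | $7\cdot10^{-26}$ | $<7\cdot10^{-37}$ | $<5\cdot10^{-35}$ |

These are conservative limits from an energy budget, rather than statistical confidence limits. They depend only on the square root of the logarithm of the assumed luminosity.

The first two rows apply to both [1] and [2], with $\sigma_W=\sigma$. The X-ray limit is 12 orders of magnitude below the prediction of [1] and 13 below that of [2]. It also excludes the two estimates left viable in [3]. The last row applies to the massless version of [1] if, as done there, the photon energy is neglected in the delay law. Changing the vacuum temperature does not help: by Equation (8), the optical limit alone would require $kT_\nu>10^{19}$ GeV.

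The experiment proposed in [1] would look for the broadening of a 4 fs pulse to 4.6 fs over 280 km. For a pulse filling the optical band above, Equation (4) limits the fraction of photons outside the deterministic output to about $10^{-17}$. This statement needs neither a delay law nor a response time. We therefore predict that no stochastic broadening will be seen.

## 7 Conclusions and Discussions

A vacuum that delays photons at random must respond differently to different frequencies, and so it cannot transmit all of them coherently. Inequality (11) is the exact form of this statement for colour-independent delays. Inequality (21) gives a corresponding bound for any passive vacuum with a finite response time. Together they allow the arrival time dispersion to be limited with a steady source, with the inverse bandwidth of the light taking the place of the pulse duration.

The analysis differs from earlier work mainly in the following points:

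- The limits quoted in [1–3] rest on pulse widths. Those obtained here for colour-independent delays are 10 to 20 orders of magnitude stronger, and about 7 to 17 orders stronger than the estimate from the shortest Crab pulse.
- The limits in [5–8] require the phase to follow the delay. When it does, our numbers do not improve on the TeV limits of [6,7]. The gain is that this hypothesis, rejected in [1,3,9], is no longer needed.
- The suppression of phase noise discussed in [9,10] is allowed. By (15) and (21), a mechanism that suppresses it over a band of frequencies must suppress the observable dispersion as well.
- The condition (11) is also sufficient, so it cannot be strengthened without further physical assumptions.

The numerical limits have a definite scope. They do not cover fluctuations correlated over distances larger than those in the table, such as those studied in [19]. For these, the inequalities still hold if successive layers are independent, but $\kappa$ must be measured by interferometry. Delays longer than the inverse bandwidth are limited in rate, by (17), but not in variance. Finally, we have not addressed the proposed origin of the vacuum permittivity and permeability.

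Virtual pairs may still be used to describe these average properties of the vacuum. Within linear quantum mechanics, however, the lifetimes of pairs with short-range correlations cannot be added as independent delays of the photon at the level proposed in [1–3].
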